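# Homotopy links beyond stratified cell complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waas proved that the generalized homotopy links of a stratified cell complex are modeled by regular neighborhoods, and that they turn pushouts of cell complexes along subcomplex inclusions into homotopy pushouts. We determine exactly the metrizable stratified spaces to which cells can be attached without losing these properties. The answer is a local condition on pro-homotopy groups, which we call weak tameness. It holds for conically stratified and for homotopically stratified spaces, but it can fail for a compact space with the stratified homotopy type of a simplex. A slightly stronger condition characterizes the spaces whose homotopy links are computed by small neighborhoods of the strata, and it yields a gluing theorem in which no cells occur.

---

Quinn [Qu] showed that spaces of exit paths can take over the role of tubular neighborhoods in the study of stratified spaces. For his homotopically stratified spaces, these *homotopy links* detect stratified homotopy equivalences, together with the strata [Mi]. For an arbitrary space $X$ stratified over a poset $P$, one needs the generalized homotopy links $L_I(X)$. Here $I=[p_0<\dots<p_n]$ is a chain in $P$, and $L_I(X)$ is the space of stratum-preserving maps from the stratified simplex $\Delta^I$ to $X$. These spaces define the weak equivalences of the Douteau–Henriques homotopy theory [Do].

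Douteau and Waas [DW] computed $L_I$ for realizations of stratified simplicial sets, and Waas [Wa1] treated stratified cell complexes. His Main Result A identifies their homotopy links with strata of certain standard neighborhoods. His Main Result B deduces that a pushout $Y=X\cup_AB$ of cell complexes along a subcomplex $A\subset B$ is *excisive*, by which we mean that all squares

$$\begin{array}{ccc}L_I(A)&\longrightarrow&L_I(B)\\ \downarrow&&\downarrow\\ L_I(X)&\longrightarrow&L_I(Y)\end{array}$$

are homotopy cocartesian. This underlies the semi-model structures of [Wa2]. They are not model structures [DW, Appendix A], and some hypothesis on $X$ is unavoidable.

The purpose of this article is to find the exact hypothesis. Put $I'=[p_1<\dots<p_n]$, and consider the face maps
$$d\colon L_I(V)\to L_{I'}(V)$$
as $V$ runs through the open neighborhoods of a point $x\in X_{p_0}$. We call $X$ *tame* if these always form a pro-equivalence (Definition 1.2.2). We call $X$ *weakly tame* if, for every simplex $\sigma\in L_I(X)$ starting at $x$, this holds on the path components determined by $\sigma$. Equivalently, $d$ induces isomorphisms on the pro-groups $\pi_k$, $k\geq1$, based along $\sigma$.

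**Main Result A** (Section 4.2). *For a metrizable stratified space $X$, the following are equivalent.*

1. *$X$ is weakly tame.*
2. *For every stratified cell complex $B$, every subcomplex $A$ and every stratum-preserving map $A\to X$, the pushout $X\cup_AB$ is excisive.*
3. *Statement (2) holds for the pairs $A=\Delta^I\subset B=(\Delta^I\times S^1)/(\{v_0\}\times S^1)$, where $v_0$ is the first vertex.*

*If $X$ has a homotopy link model $N$ (Definition 2.1.1), these are also equivalent to:*

4. *For every $Y$ obtained from $X$ by attaching cells, the standard extensions of $N$ to $Y$ are homotopy link models.*

The implication (1)⇒(2) extends to Hausdorff spaces in which each compact set lies in a weakly tame metrizable subspace. This class contains all cell complexes, so we recover [Wa1, Main Result B]. The case $X=\emptyset$ of (4) is the weak equivalence of [Wa1, Main Result A]. The characterization itself is for metrizable spaces only, and this assumption cannot simply be dropped (Remark 4.2.1).

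For tame spaces, cells can be avoided altogether. Recall that a map is *perfect* if it is closed and has compact fibers.

**Main Result B** (Theorem 3.4.1). *Let $A$, $B$, $X$ be tame metrizable stratified spaces. Assume that $A\subset B$ is closed, that each $A_p\subset B_p$ is a cofibration, and that $A\to X$ is perfect. Then $X\cup_AB$ is excisive, and it is again tame and metrizable.*

**Main Result C** (Theorem 2.2.1). *A metrizable stratified space $X$ is tame if and only if, for every open $W\subset X$ and every $I$, the right-hand map in*
$$L_I(W)\xleftarrow{\ \simeq\ }L_I(N(I))\longrightarrow N(I)_{p_n}$$
*is a pro-equivalence, as $N$ runs through the neighborhood systems of $W$.*

Tameness is a local, weak form of Quinn's forward tameness [Qu, HR]. Other gluing results in this area include Lurie's Seifert–van Kampen theorem for open covers of conical spaces [Lu, A.7] and Hughes' adjunction theorem for manifold stratified spaces [Hu2]. There are also colimit formulas for exit path categories obtained from constructible sheaves [HPT, HE].

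### 0.1 Overview of the article

In [Wa1], the pushout theorem is derived from explicit neighborhood deformations. We prove it directly, by removing one vertex of $I$ at a time.

1. Section 1 introduces tameness and gives examples.
2. Section 2 treats neighborhood systems and proves Main Result C. Results of [Wa1] on neighborhood systems are used only there and for item (4) above.
3. Section 3 proves the gluing theorems. We view an $I$-simplex as a path of $I'$-simplices converging to a point, and we lift this path with increasingly fine control. The lifting follows Lefschetz's classical method of partial realizations. The homotopy in Lemma 3.2.3 is modeled on those in [Qu] and [Wa1, Section 3].
4. Section 4 proves that weak tameness is necessary, by placing a sequence of local obstructions on different sheets of an infinite cyclic cover. This is a geometric version of Emmanouil's detection of the Mittag-Leffler condition by countable direct sums [Em].

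## 1 Basic notions: From homotopy links to tameness

We fix notation and then define the two local conditions.

### 1.1 Language and notation

We work with general topological spaces. Colimits of compactly generated or $\Delta$-generated spaces are formed in this category, so the results apply in those settings as well.

**Notation 1.1.1.** The poset $P$ has the topology whose closed sets are the downward closed sets. A stratified space is a space $X$ with a map to $P$. Maps between stratified spaces are stratum-preserving unless stated otherwise, and $X_p$, $X_{\le p}$, $X_{\ge p}$ denote the evident preimages.

For $\mathcal J=[p_0\le\dots\le p_n]$, let $\Delta^{\mathcal J}$ be the topological simplex with vertices $v_0,\dots,v_n$. A point lies in the stratum $p_i$ if its last nonzero coordinate is the $i$-th. The strata are convex.

A relative cell complex is a transfinite composite of pushouts of inclusions $\partial\Delta^{\mathcal J}\subset\Delta^{\mathcal J}$. A relative cell complex over a Hausdorff space is Hausdorff, and each of its compact subsets lies in a finite relative subcomplex [Hi, 10.7].

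**Notation 1.1.2.** The letter $I$ always denotes a chain $[p_0<\dots<p_n]$, with $n\ge1$ whenever $I'$ occurs. The space $L_I(X)$ has the compact-open topology. For $\sigma\in L_I(X)$ and $0<t\le1$, let $\sigma^t$ be $\sigma$ precomposed with the homothety of ratio $t$ centered at $v_0$.

For $u\in\Delta^{I'}$ and $t\in[0,1]$, put
$$[t,u]=(1-t)v_0+tu,\qquad u_t=(1-t)v_1+tu.$$
The *slices* of $\sigma$ are $\sigma\langle t\rangle=\sigma[t,-]\in L_{I'}(X)$, for $t>0$. Thus $d\sigma=\sigma\langle1\rangle$ and $d(\sigma^t)=\sigma\langle t\rangle$. A continuous $\lambda\colon[0,1]\to[0,1]$ with $\lambda^{-1}(0)=\{0\}$ acts by $(\sigma\cdot\lambda)[t,u]=\sigma[\lambda(t),u]$.

If $V$ is an open neighborhood of $\sigma(v_0)$, then $L_I(V)_\sigma$ and $L_{I'}(V)_\sigma$ denote the path components containing $\sigma^t$ and $\sigma\langle t\rangle$ for small $t$.

**Lemma 1.1.3.** *The map $d\colon L_I(X)\to L_{I'}(X)$ is a fibration. Homotopies can be lifted without changing the simplices on $\{t\le\frac12\}$.*

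*Proof.* Define the slices for $t\ge\frac12$ by retracting $[\frac12,1]\times[0,1]$ onto the union of its bottom and its two sides. ∎

### 1.2 Pro-equivalences

**Definition 1.2.1.** Let $q\colon E\to F$ and $a\colon K\to F$ be maps. A *lift* of $a$ over $K_0\subset K$ is a map $b\colon K_0\to E$ together with a homotopy $h$ from $a|_{K_0}$ to $qb$. It is *strict* if $h$ is constant. A *$k$-problem* for $q$, where $k\ge0$, is a map $a\colon D^k\to F$ with a lift over $S^{k-1}$. It is *solvable* if the lift extends over $D^k$.

These are ordinary lifting problems for the mapping path fibration of $q$. Hence solvability depends only on the homotopy class of a problem, and $q$ is a weak equivalence if and only if all problems are solvable. Every problem is homotopic to a strict one. If $q$ is a fibration, solvable strict problems have strict solutions.

**Definition 1.2.2.** A map of inverse systems $q\colon E(V)\to F(V)$ is a *pro-equivalence* if, for every index $U$ and every $k$, there is a smaller index $V$ such that all $k$-problems at $V$ become solvable at $U$.

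This can be tested on a cofinal set of indices. The following formal properties are proved in Appendix A.

**Lemma 1.2.3.**

(a) *Being a pro-equivalence is invariant under levelwise weak equivalences of maps of systems.*

(b) *A pro-equivalence restricts to a pro-equivalence between any compatible systems of path components.*

(c) *If $r$ is a pro-equivalence, then $q$ is one if and only if $rq$ is.*

(d) *A map of spans consisting of three pro-equivalences induces a pro-equivalence of double mapping cylinders.*

### 1.3 Tame stratified spaces

**Definition 1.3.1.** A stratified space $X$ is *tame* if, for all $I$ and all $x\in X_{p_0}$, the maps $d\colon L_I(V)\to L_{I'}(V)$ form a pro-equivalence indexed by the open neighborhoods of $x$. It is *weakly tame* if, for all $I$ and all $\sigma\in L_I(X)$, the maps $d\colon L_I(V)_\sigma\to L_{I'}(V)_\sigma$ form a pro-equivalence indexed by the open neighborhoods of $\sigma(v_0)$.

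Both conditions are local. Tame spaces are weakly tame by Lemma 1.2.3(b).

**Lemma 1.3.2.** *Let $V\subset U\subset X$ be open, and let $R\colon V_{\ge p_0}\times[0,1]\to U$ be continuous. Suppose that $R_1$ is the inclusion, that $R_t$ preserves strata for $t>0$, and that $R_0$ has image in $X_{p_0}$. Define $s\colon L_{I'}(V)\to L_I(U)$ by*
$$s(\tau)[t,u]=R(\tau(u_t),t).$$
*Then $ds$ is the inclusion, and the inclusion $L_I(V)\to L_I(U)$ is homotopic to $sd$ over $L_{I'}(U)$. In particular, every problem for $d$ in $V$ is solvable in $U$.*

*Proof.* The first claim is clear. Given $\sigma\in L_I(V)$, first use the homotopy $\sigma[t,u_{1-r+rt}]$, $r\in[0,1]$. Then use
$$[t,u]\mapsto R\big(\sigma[(1-t)\xi+t,\,u_t],\ (1-t)\zeta+t\big),$$
where $(\xi,\zeta)$ moves along the axes from $(0,1)$ through $(0,0)$ to $(1,0)$. At $t=0$ the value is independent of $u$, and it lies in $X_{p_0}$ because $\xi\zeta=0$. For $t>0$ it lies in the stratum of $u$. At $t=1$ it is $\sigma[1,u]$. The homotopy ends at $s(d\sigma)$.

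A strict problem $(a,b)$ is therefore homotopic to $(a,sa|_{S^{k-1}})$, which is solved by $sa$. ∎

**Example 1.3.3.** Radial contractions show that conically stratified spaces [Lu, A.5] and finite stratified simplicial complexes are tame. So are metrizable homotopically stratified spaces with finitely many strata. In such a space, a neighborhood of $X_p$ in $X_{\ge p}$ has a deformation as above that fixes $X_p$ ([Qu, §3], [Hu1]), and one restricts it to small neighborhoods of a point.

A tame space need not be a homotopy retract of a cell complex. The metric cone on a countably infinite discrete set is tame, and it has a compact subset meeting every component of the upper stratum. The image of this subset in a cell complex lies in a finite subcomplex, whose strata have finitely many components.

**Example 1.3.4.** Let $P=\{0<1\}$. The space $\{0\}\cup\{1/m: m\geq 1\}$, with $0$-stratum $\{0\}$, is weakly tame but not tame.

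Let $X$ be the one-point compactification of a one-ended orientable surface of infinite genus, with $X_0=\{\infty\}$. If $X$ were weakly tame, every loop close enough to $\infty$ would be homotopic in $X_1$ to the loop of end points of a loop of exit paths. It could then be pushed into every neighborhood of $\infty$. Intersection numbers rule this out for nonseparating curves.

The same argument applies to $X\times[0,1)$. Hence the mapping cylinder of a map $X\to\Delta^{[0<1]}$ is not weakly tame, although it is compact, metrizable and stratified homotopy equivalent to $\Delta^{[0<1]}$.

**Lemma 1.3.5.** *Let $X$ be tame and metrizable, and let $C\subset X_{p_0}$ be any subset. Then $d\colon L_I(V)\to L_{I'}(V)$ is a pro-equivalence, indexed by the open neighborhoods of $C$.*

*Proof.* Fix an open $U\supset C$ and $k$, and put $\mathcal U_k=\{U\}$. For $j=k,\dots,0$, let $\mathcal V_j$ consist of those open sets that lie in a member of $\mathcal U_j$ in which all their $j$-problems are solvable. Let $\mathcal U_{j-1}$ be an open cover of $\bigcup\mathcal V_j$ that star-refines $\mathcal V_j$. By tameness, all these families cover $C$. Put $V=\bigcup\mathcal U_{-1}$.

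Consider a strict $k$-problem $(a,b)$ in $V$. Deform $b$ to $b^\delta$, extending the resulting deformation of $a|_{S^{k-1}}$ over a collar. Then precompose $a$ and $b$ with the maps induced by $u\mapsto u_r$, letting $r$ decrease from $1$ to $\delta$. Throughout, all simplices stay in one compact subset of $V$. For small $\delta$ they end up uniformly small. We may therefore triangulate $D^k$ so that, over each simplex, the images of all values of $a$ and $b$ lie in one member of $\mathcal U_{-1}$.

We now extend $b$ strictly over the skeleta, keeping the images over each $j$-simplex in a member of $\mathcal U_j$. Over a $j$-simplex, the images of $a$ lie in some $O\in\mathcal U_{j-1}$. Over each facet, those of the lift lie in a member of $\mathcal U_{j-1}$ that meets $O$. The resulting $j$-problem thus lies in the star of $O$, hence in a member of $\mathcal V_j$, and it can be solved in a member of $\mathcal U_j$. ∎

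## 2 Neighborhood systems for tame spaces

We recall the neighborhood systems of [Wa1] and prove Main Result C.

### 2.1 Homotopy link models and their standard extensions

**Definition 2.1.1** ([Wa1, 1.4]). A *neighborhood system* on $X$ is a family $N=(N(p))_{p\in P}$, where $N(p)$ is a neighborhood of $X_p$ containing $X_{\le p}$. Put $N(I)=\bigcap_{p\in I}N(p)$. The system is a *homotopy link model* if, for all $I$, both maps
$$L_I(N(I))\xrightarrow{\ \mathrm{ev}\ }N(I)_{p_n}\hookrightarrow N(I)_{\ge p_n}$$
are weak equivalences. Here $\mathrm{ev}$ is evaluation at the last vertex.

**Recollection 2.1.2** ([Wa1, Sections 2.1 and 3.1]). The *standard system* on $\Delta^{\mathcal J}$ is given by
$$S(p)=\Big\{x:\sum_{p_i\not\le p}x_i\le\sum_{p_i=p}x_i\Big\}.$$
We use the following facts.

(a) For every neighborhood system, $L_I(N(I))\to L_I(X)$ is a weak equivalence.

(b) $S$ and its restriction to $\partial\Delta^{\mathcal J}$ are homotopy link models.

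(c) Given $f\colon\partial\Delta^{\mathcal J}\to X$ and a system $N$ on $X$, there is a homeomorphism $\Phi$ of $\Delta^{\mathcal J}$, preserving strata and faces, with $f\Phi(S(p)\cap\partial\Delta^{\mathcal J})\subset N(p)$ for all $p$.

**Construction 2.1.3.** Given $\Phi$ as in (c), add the image of $\Phi(S(p))$ to $N(p)$. This defines a neighborhood system on $X\cup_f\Delta^{\mathcal J}$ when $X$ is Hausdorff, since the quotient map is then closed. Repeating this cell by cell gives a *standard extension* of $N$ to any relative cell complex over $X$.

If there are infinitely many cells, the neighborhood property is understood on finite relative subcomplexes, in agreement with [Wa1]. For $X=\emptyset$, these are the standard systems of [Wa1, 2.2].

### 2.2 The proof of Main Result C

**Theorem 2.2.1.** *A metrizable stratified space $X$ is tame if and only if, for all open $W\subset X$ and all $I$, the maps $\mathrm{ev}\colon L_I(N(I))\to N(I)_{p_n}$ form a pro-equivalence indexed by the neighborhood systems of $W$.*

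*Proof.* For $n=0$, the map $\mathrm{ev}$ is a homeomorphism. For $n\geq 1$, only the sets $N(p_i)$ with $i<n$ matter. Cofinally, $N(p_i)=O_i\cup W_{<p_i}$ with $O_i$ open and $W_{p_i}\subset O_i\subset W_{\ge p_i}$. Factor $\mathrm{ev}$ as
$$L_I(N(I))\xrightarrow{\ d\ }L_{I'}(N(I))\xrightarrow{\ \mathrm{ev}'\ }N(I)_{p_n}.$$
The second map is the evaluation map for $I'$ and the restricted system $N|O_0$. By Recollection 2.1.2(a), applied to $N|O_0$, the first map is levelwise weakly equivalent to
$$d\colon L_I(O_0)\to L_{I'}(O_0).\tag{2.1}$$

Suppose that the condition of the theorem holds for $I'$ and all open sets. We claim that $\mathrm{ev}'$ is a pro-equivalence. Given $N$ and $k$, choose a system $N''\subset N|O_0$ on $O_0$, with open sets $O_i''$, whose $k$-problems are solvable in $N|O_0$. Since $W_{p_0}$ is closed in $W_{\ge p_0}$, it has an open neighborhood $O_0^-$ whose closure $C$ in $W_{\ge p_0}$ lies in $O_0$. For $0<i<n$, put
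$$O_i^-=O_i\cap\big(O_i''\cup(W_{\ge p_0}\setminus C)\big).$$
These sets define a system $N^-\subset N$ on $W$, and $O_0^-\cap O_i^-\subset O_i''$. A problem at $N^-$ is thus a problem at $N''$, which proves the claim.

If $X$ is tame, then (2.1) is a pro-equivalence by Lemma 1.3.5. The condition follows by induction on $n$, using the claim and Lemma 1.2.3(c).

Conversely, if the condition holds, the claim and Lemma 1.2.3(c) show that (2.1) is a pro-equivalence for every $W$. Taking $O_0=W$, we find a neighborhood of $W_{p_0}$ whose $k$-problems are solvable in $W$. Hence $X$ is tame. ∎

## 3 Controlled lifts and pushouts

This section proves Main Result B and the sufficiency of weak tameness.

### 3.1 The comparison map

**Construction 3.1.1.** Let $B$ and $X$ be metrizable, let $A\subset B$ be closed, and let $f\colon A\to X$ be perfect. Put $Y=X\cup_AB$. The quotient map $X\sqcup B\to Y$ is perfect, so $Y$ is metrizable [En, 4.4.15]. Fix a metric on it.

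For $V\subset Y$ open, let $V^A$, $V^B$, $V^X$ be its preimages. As $V$ runs through the neighborhoods of a point $y$, these are cofinal among the neighborhoods of the respective fibers over $y$.

Let $M_I$ be the double mapping cylinder of $L_I(X)\leftarrow L_I(A)\to L_I(B)$, with its natural map
$$c\colon M_I\to L_I(Y).$$
The pushout is excisive if and only if all maps $c$ are weak equivalences. The open set $M_I(V)=c^{-1}L_I(V)$ is the double mapping cylinder formed from $V^X$, $V^A$, $V^B$. The face map $d$ and the reparametrizations of Notation 1.1.2 are defined on these cylinders and commute with $c$.

### 3.2 Controlled lifts

Let each of $E$ and $F$ be one of the spaces $M_J$ or $L_J(Y)$, with $J\in\{I,I'\}$. Write $E(V)$ and $F(V)$ for their parts over $V$. Let $q\colon E\to F$ be one of the maps $c$, $d$, $dc$. Let $K$ be a compact polyhedron and $g\colon K\to Y$ a continuous map.

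**Definition 3.2.1.** A *choice of components* assigns to every $z\in K$ and every open $V\ni g(z)$ unions of path components $E_z(V)\subset E(V)$ and $F_z(V)\subset F(V)$. They are required to increase with $V$ and to satisfy:

(i) for each $z$, the map $q$ restricts to a pro-equivalence $E_z(V)\to F_z(V)$;

(ii) for each $z$ and $V$, we have $E_{z'}(V)\subset E_z(V)$ and $F_{z'}(V)\subset F_z(V)$ for all $z'$ near $z$.

A map $b$ from a subset of $K\times(0,1]$ to $E$ *converges to $g$* if, for every $z$ and $V\ni g(z)$, we have $b(z',t)\in E(V)$ whenever $(z',t)$ is near $(z,0)$. It is *controlled* if this holds with $E_z(V)$ in place of $E(V)$. We use the same words for maps to $F$, and for homotopies, uniformly in the homotopy parameter.

**Lemma 3.2.2.** *Fix a choice of components and a subpolyhedron $K_0\subset K$. Let $a\colon K\times(0,\varepsilon_0]\to F$ be controlled, with a controlled lift over $K_0\times(0,\varepsilon_0]$. Then, for some $\varepsilon>0$, there is a controlled lift over $K\times(0,\varepsilon]$ that agrees with the given one over $K_0\times(0,\varepsilon]$.*

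*Proof.* Triangulate $K\times(0,\varepsilon_0]$ locally finitely, with $K_0\times(0,\varepsilon_0]$ as a subcomplex, so that the diameters of the simplices tend to zero. Suppose that the lift has been extended, with control, over all but finitely many simplices of dimension less than $j$. Then all but finitely many of the remaining $j$-simplices $e$ carry a $j$-problem.

Call $r>0$ *admissible* for $e$ if there is $z\in K$ with the following two properties. First, $e$ lies within distance $r$ of $(z,0)$. Second, the problem has a solution in $E_z(U)\to F_z(U)$, where $U$ is the open $r$-ball around $g(z)$. Let $r(e)\in(0,\infty]$ be the infimum of the admissible numbers.

For each $\delta>0$, only finitely many $e$ have $r(e)>\delta$. Otherwise a sequence of such simplices converges to a point $(z,0)$. Let $U$ be the $\delta$-ball around $g(z)$, and choose $V$ for $U$ and $j$ by (i). By control, almost all problems of the sequence lie in $E_z(V)\to F_z(V)$. So $\delta$ is admissible for almost all of them, a contradiction.

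Discard the finitely many $e$ with $r(e)=\infty$. For each other $e$, choose a solution with an admissible radius at most $2r(e)$, and let $z_e$ be its center. As a point of $e$ approaches $(z,0)$, we have $r(e)\to0$ and $z_e\to z$. Given $V\ni g(z)$, the chosen solutions therefore eventually lie in $E_{z_e}(V)\to F_{z_e}(V)$, and by (ii) in $E_z(V)\to F_z(V)$. Thus the extension is controlled.

The induction ends after finitely many steps. The finitely many omitted simplices miss $K\times(0,\varepsilon]$ for small $\varepsilon$. ∎

**Lemma 3.2.3.** *Let $U\subset Y$ be open, let $(\varphi,\nu)$ be a strict $k$-problem for $c\colon M_I(U)\to L_I(U)$, and put $g(z)=\varphi(z)(v_0)$. Suppose that $(z,t)\mapsto\varphi(z)\langle t\rangle$ has a lift $(\mu,h)$ along $dc$, defined over $D^k\times(0,\varepsilon]$, which converges to $g$ and extends the strict lift $\nu(z)^t$. Then the problem is solvable.*

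*If $k=0$, then for every open $V\ni g$ we have $c\mu(t)\in L_I(V)_\varphi$ for all small $t$.*

*Proof.* Decrease $\varepsilon$ so that $\mu$ and $h$ lie over $U$. Put $\Psi(z,0)=\varphi(z)$, and for $0<r\le\varepsilon$ put
$$\Psi(z,r)[t,u]=\begin{cases}c\mu(z,r)[2t/r,u]&t\le r/2,\\ h(z,r,2-2t/r)(u)&r/2\le t\le r,\\ \varphi(z)[t,u]&t\ge r.\end{cases}$$
Convergence of $\mu$ and $h$ makes $\Psi\colon D^k\times[0,\varepsilon]\to L_I(U)$ continuous at $r=0$. Follow this homotopy by $\Psi(z,\varepsilon)^s$, with $s$ decreasing from $1$ to $\varepsilon/2$. The combined homotopy ends at $c\mu(-,\varepsilon)$.

For $z\in S^{k-1}$ we have $\Psi(z,r)=\varphi(z)\cdot\lambda_r$, where $\lambda_r(t)=\max(t,\min(2t,r))$. Applying the same reparametrizations to $\nu(z)$ lifts the combined homotopy over $S^{k-1}$, and this lift ends at $\nu(z)^\varepsilon=\mu(z,\varepsilon)$. So the problem is homotopic to one solved by $\mu(-,\varepsilon)$.

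For $k=0$, join $\varphi^t$ to $\Psi(t)^t$ through the simplices $\Psi(r)^t$, $0\le r\le t$, and then shrink to $\Psi(t)^{t/2}=c\mu(t)$. For small $t$ this path lies in $L_I(V)$. ∎

**Corollary 3.2.4.** *Let $X$ be weakly tame and metrizable, and let $\sigma,\gamma\in L_I(X)$ have the same first vertex $x$. If $L_{I'}(V)_\sigma=L_{I'}(V)_\gamma$ for all open $V\ni x$, then $L_I(V)_\sigma=L_I(V)_\gamma$ for all such $V$.*

*Proof.* Take $A=B=\emptyset$, $q=d$, and let $K$ be a point. The components of $\sigma$ form a choice of components, for which $t\mapsto\gamma\langle t\rangle$ is controlled. Lemma 3.2.2 gives a lift with $\mu(t)\in L_I(V)_\sigma$ for small $t$. By Lemma 3.2.3, also $\mu(t)\in L_I(V)_\gamma$. ∎

### 3.3 The components that meet a cell

In this subsection, $(B,A)=(\Delta^{\mathcal J},\partial\Delta^{\mathcal J})$ and $X$ is weakly tame. For $J\in\{I,I'\}$, let $L_J^\circ(V^X)$ be the union of those path components of $L_J(V^X)$ that meet the image of $L_J(V^A)$. We show that $X$ behaves like a tame space on these components.

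Fix $y\in Y_{p_0}$. The letter $V$ denotes an open neighborhood of $y$, and $(V_m)$ is a decreasing basis of such neighborhoods.

**Lemma 3.3.1.** *Let $J\in\{I,I'\}$ and $\tau_m\in L_J(V_m^A)$. After passing to a subsequence, there is $\alpha\in L_I(A)$ with $f\alpha(v_0)=y$ such that, for each $V$, almost all $\tau_m$ lie in $L_J(V^A)_\alpha$.*

*Proof.* Call a Euclidean open ball $W$ in $A$ *small* if every closed simplex of $A$ that meets $W$ contains its center. Lemma 1.3.2 applies to the radial contraction of $W$. Inclusions of concentric small balls are stratified homotopy equivalences.

We first show, by induction on $n$, that for any open $O\subset A$ each $\sigma\in L_I(O)$ can be joined in $L_I(O)$ to an element lying in one closed simplex. This is clear for $n=0$. Otherwise shrink $\sigma$ into a small ball $W\subset O$ centered at $\sigma(v_0)$. There it is homotopic to $s(d\sigma)$. By induction, $d\sigma$ is homotopic in $L_{I'}(W)$ to some $\tau$ lying in one closed simplex. Then $s(\tau)$ lies in the same simplex.

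For a ball $W$, the elements of $L_J(W)$ lying in a fixed closed simplex form a convex set. It follows that $\pi_0L_J(W)$ is finite.

Now shrink each $\tau_m$ towards its first vertex, so that the diameters tend to zero. A subsequence then converges to a point $a\in f^{-1}(y)$. Let $W$ be a small ball around $a$. A further subsequence lies in one path component of $L_J(W)$. By Lemma 1.3.2, this component is $L_J(W)_\alpha$ for some $\alpha$ in the image of $s$, and so $\alpha(v_0)=a$. Given $V$, choose a concentric ball $W'\subset W\cap V^A$. Since $\pi_0L_J(W')\to\pi_0L_J(W)$ is bijective, almost all $\tau_m$ lie in $L_J(W')_\alpha$. ∎

**Proposition 3.3.2.**

(a) *The maps $d\colon L_I^\circ(V^X)\to L_{I'}^\circ(V^X)$ form a pro-equivalence.*

(b) *Let $\gamma\in L_I(X)$ start at $y$. If $L_{I'}(V^X)_\gamma\subset L^\circ_{I'}(V^X)$ for all $V$, then $L_I(V^X)_\gamma\subset L_I^\circ(V^X)$ for all $V$.*

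*Proof.* (a) Otherwise there are $U$, $k$ and strict $k$-problems $(a_m,b_m)$ at $V_m$, none of which is solvable at $U$. We find a subsequence and an $\alpha$ such that, for each $V$, almost all these problems lie in $L_I(V^X)_{f\alpha}\to L_{I'}(V^X)_{f\alpha}$. These components belong to $L^\circ$, so this contradicts weak tameness at $f\alpha$.

If $k=0$, the component of $a_m$ contains some $f\tau_m$, and we apply Lemma 3.3.1 with $J=I'$. If $k\ge2$, we do the same with the component containing $b_m(S^{k-1})$ and $J=I$.

If $k=1$, apply the lemma to the two end points in turn, obtaining $\alpha$ and $\alpha'$. The paths $a_m$ show that $L_{I'}(V^X)_{f\alpha}=L_{I'}(V^X)_{f\alpha'}$ for all $V$. By Corollary 3.2.4, the same holds for $L_I$.

(b) Choose $\tau_m\in L_{I'}(V_m^A)$ with $f\tau_m\in L_{I'}(V_m^X)_\gamma$. Lemma 3.3.1 gives $\alpha$ with $L_{I'}(V^X)_\gamma=L_{I'}(V^X)_{f\alpha}$ for all $V$. Now apply Corollary 3.2.4. ∎

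### 3.4 The gluing theorem

**Theorem 3.4.1.** *In Construction 3.1.1, assume one of the following.*

(T) *$A$, $B$ and $X$ are tame, and each $A_p\subset B_p$ is a cofibration.*

(W) *$(B,A)=(\Delta^{\mathcal J},\partial\Delta^{\mathcal J})$, and $X$ is weakly tame.*

*Then $c\colon M_I(U)\to L_I(U)$ is a weak equivalence for all $I$ and all open $U\subset Y$. Moreover, $Y$ is tame in case* (T) *and weakly tame in case* (W).

*Proof.* We prove the first statement by induction on $n$.

Let $I=[p]$. In both cases $A_p\subset B_p$ is a closed cofibration. For a closed subset of a metrizable space, this means that some neighborhood deforms into the subset while keeping it fixed [St]. This property passes to open subsets, so $U_p^A\subset U_p^B$ is a cofibration. The map $X\sqcup B\to Y$ is closed, and it remains so over every subspace. Hence $U_p=U_p^X\cup_{U_p^A}U_p^B$, and $c$ is a homotopy equivalence.

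Now let $n\ge1$. For $J\in\{I,I'\}$, put $M_J^\circ(V)=M_J(V)$ in case (T). In case (W), let $M_J^\circ(V)$ be the double mapping cylinder of
$$L_J^\circ(V^X)\leftarrow L_J(V^A)\to L_J(V^B).$$
This is a union of path components of $M_J(V)$. Each remaining path component of $M_J(V)$ is a path component of $L_J(V^X)$.

**Step 1.** At every $y\in Y_{p_0}$, the maps $d\colon M_I^\circ(V)\to M^\circ_{I'}(V)$ form a pro-equivalence. By Lemma 1.2.3(d), it suffices to check the three constituents. For $A$ and $B$, apply Lemma 1.3.5 to the fibers over $y$. For $X$, use tameness or Proposition 3.3.2(a).

**Step 2.** Let $(\varphi,\nu)$ be a strict $k$-problem for $c\colon M_I(U)\to L_I(U)$, and put $g(z)=\varphi(z)(v_0)$. By induction, the entire spaces $M_{I'}(V)\to L_{I'}(V)$ form a choice of components. Lemma 3.2.2 yields a lift $(\psi,h_1)$ of $\varphi(z)\langle t\rangle$, where
$$\psi\colon D^k\times(0,\varepsilon_0]\to M_{I'}.$$
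It converges to $g$ and extends the strict lift $d(\nu(z)^t)$.

**Step 3.** We construct a choice of components for $d\colon M_I\to M_{I'}$ for which $\psi$ and $\nu(z)^t$ are controlled. In case (T), take the entire spaces and use Step 1. For the rest of this step, assume (W).

For $V\ni g(z)$, let $G_z(V)$ be the path component of $M_{I'}(V)$ that contains $\psi(z',t)$ for all $(z',t)$ near $(z,0)$. It exists because $\psi$ converges to $g$ and $D^k$ is locally path connected. Note that $G_{z'}(V)=G_z(V)$ for $z'$ near $z$.

Call $z$ *attached* if $G_z(V)\subset M^\circ_{I'}(V)$ for all $V$, and *free* otherwise. The free points form an open set. If $z$ is free, then $\psi$ takes values in $L_{I'}(X)$ near $(z,0)$. Since $X$ is closed in $Y$, for small $\delta$ the formulas
$$\gamma_{z'}(v_0)=g(z'),\qquad\gamma_{z'}\langle t\rangle=\psi(z',\delta t)$$
define a continuous family in $L_I(X)$, for $z'$ near $z$. The components determined by $\gamma_{z'}$ do not depend on $\delta$. Make the following choice.

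- If $z$ is attached, put $E_z(V)=M_I^\circ(V)$ and $F_z(V)=M^\circ_{I'}(V)$.
- If $z$ is free, put $F_z(V)=G_z(V)$, and let $E_z(V)$ be the path component of $M_I(V)$ containing $L_I(V^X)_{\gamma_z}$.

Condition (i) holds at attached points by Step 1. At a free point and for small $V$, the chosen components are exactly $L_I(V^X)_{\gamma_z}$ and $L_{I'}(V^X)_{\gamma_z}$. There (i) is weak tameness.

Condition (ii) is clear, except for the inclusion $E_{z'}(V)\subset E_z(V)$ when $z$ is attached and $z'$ is free. Choose a convex neighborhood $O$ of $z$ and $\delta>0$ with $g(O)\subset V$ and $\psi(O\times(0,\delta])\subset M_{I'}(V)$. Let $z'\in O$ be free. Let $w\colon[0,1]\to O$ parametrize the part of the segment from $z$ to $z'$ that begins at the last attached point. All $w(s)$ with $s>0$ are free. So there is a continuous $\eta\colon(0,1]\to(0,\delta]$ with $\psi(w(s),t)\in L_{I'}(X)$ whenever $t\le\eta(s)$. For $s\in[0,1]$, put
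$$\rho_s(v_0)=g(w(s)),\qquad\rho_s\langle t\rangle=\psi\big(w(\max(s,t)),\ t\,\eta(\max(s,t))\big).$$
Since $\psi$ converges to $g$, this is a path in $L_I(V^X)$. It ends at $\gamma_{z'}$.

For every neighborhood $V'$ of $g(w(0))$, the small slices of $\rho_0$ lie in $G_{w(0)}(V')\cap L_{I'}(X)$. This set is contained in $L^\circ_{I'}(V'^X)$, because $w(0)$ is attached. Proposition 3.3.2(b) gives $\rho_0\in L_I^\circ(V^X)$. Hence $E_{z'}(V)\subset M^\circ_I(V)$, which proves (ii).

The map $\psi$ is controlled by construction. Let $z\in S^{k-1}$. For $(z',t)$ near $(z,0)$, all points $\nu(z')^t$ lie in one path component of $M_I(V)$, and we must see that it belongs to $E_z(V)$. There are three cases.

- If $z$ is free, then $\nu(z)\in L_I(X)$ and $\nu(z)^\delta=\gamma_z$.
- If $z$ is attached and $\nu(z)\notin L_I(X)$, the component lies in $M_I^\circ(V)$ by definition.
- If $z$ is attached and $\nu(z)\in L_I(X)$, it does so by Proposition 3.3.2(b).

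**Step 4.** Lemma 3.2.2 now gives a controlled lift $(\mu,h_2)$ of $\psi$ along $d$ that extends the strict lift $\nu(z)^t$. Let $h$ be the concatenation of $h_1$ and $ch_2$. Then $(\mu,h)$ satisfies the hypotheses of Lemma 3.2.3. So the problem is solvable, and the induction is complete.

**Step 5.** In case (T), tameness of $Y$ follows from Step 1 and Lemma 1.2.3(a).

In case (W), regard $\gamma\in L_I(Y)$ as a $0$-problem, with $D^0=\{z\}$, and carry out Steps 2–4. Since $c$ is a weak equivalence over $V$, the preimages of $L_I(V)_\gamma$ and $L_{I'}(V)_\gamma$ are path components of $M_I(V)$ and $M_{I'}(V)$. By Lemma 3.2.3, they contain $\mu(t)$ and $d\mu(t)$ for small $t$. They therefore lie in $E_z(V)$ and $F_z(V)$. Condition (i) and Lemma 1.2.3(a),(b) show that $Y$ is weakly tame at $\gamma$. ∎

**Notation 3.4.2.** Let $\mathcal W$ be the class of Hausdorff stratified spaces in which every compact subset lies in a weakly tame metrizable subspace.

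**Corollary 3.4.3.** *Let $A,X\in\mathcal W$, let $A\to B$ be a relative cell complex, and let $f\colon A\to X$ be any map. Then $B$ and $Y=X\cup_AB$ lie in $\mathcal W$, and the pushout is excisive. In particular, $\mathcal W$ contains all stratified cell complexes.*

*Proof.* First let $(B,A)=(\Delta^{\mathcal J},\partial\Delta^{\mathcal J})$. For compact $C\subset Y$, choose a weakly tame metrizable $X'\subset X$ containing $(C\cap X)\cup f(A)$. Then $X'\cup_AB$ is a subspace of $Y$ containing $C$, and Theorem 3.4.1 applies to it. Thus $Y\in\mathcal W$. Every problem for $c$ lies over such a subspace, so the pushout is excisive.

In general, use transfinite induction over the stages $B_\beta$ and $Y_\beta=X\cup_AB_\beta$. The attachments of the next cell to $B_\beta$ and to $Y_\beta$ are both excisive. By the pasting law for homotopy pushouts, so is $Y_{\beta+1}=Y_\beta\cup_{B_\beta}B_{\beta+1}$, and hence so is $X\cup_AB_{\beta+1}$.

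At a limit stage, each compact set lies in an earlier stage. So the limit lies in $\mathcal W$, and the singular complexes of its homotopy links are filtered colimits of those of the earlier stages. Such colimits preserve homotopy pushouts. ∎

In this situation, if $f$ induces weak equivalences on all homotopy links, then so does $B\to Y$. Likewise, if $A\to B$ does, then so does $X\to Y$.

## 4 The necessity of weak tameness

We show that one attachment for each simplex of $X$ detects weak tameness, and then complete the proof of Main Result A.

### 4.1 The test pairs

Let $S^1=\mathbb R/\mathbb Z$ and $T_I=(\Delta^I\times S^1)/(\{v_0\}\times S^1)$. This is the realization of a finite stratified simplicial set, with subcomplex $\Delta^I=\Delta^I\times\{0\}$. Applying Lemma 1.3.2 to the contraction onto the cone point gives
$$L_I(T_I)\simeq L_{I'}(T_I)=L_{I'}(\Delta^I)\times\operatorname{Map}(\Delta^{I'},S^1).$$
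Hence the map
$$S^1\to L_I(T_I),\qquad\vartheta\mapsto\big(v\mapsto(v,\vartheta)\big),\tag{4.1}$$
is a homotopy equivalence.

**Theorem 4.1.1.** *Let $X$ be metrizable. If $X\cup_\sigma T_I$ is excisive for all $I$ and all $\sigma\colon\Delta^I\to X$, then $X$ is weakly tame.*

*Proof.* Suppose that weak tameness fails at $\sigma$, and put $x=\sigma(v_0)$. Then there are an open $U\ni x$, an integer $k\ge1$, a basis of neighborhoods $V_m\subset U$ of $x$ (with $m\geq 1$), and $k$-problems for $L_I(V_m)_\sigma\to L_{I'}(V_m)_\sigma$, none of which is solvable in $U$.

Replacing $\sigma$ by some $\sigma^t$, we may assume that its image lies in $U$. Strata outside $I$ play no role, so we discard them. There is then a stratum-preserving map $\kappa\colon X\to\Delta^I$, obtained by normalizing the vector $(1,\delta_0,\dots,\delta_{n-1})$, where $\delta_i=\operatorname{dist}(-,X_{\le p_i})$.

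**Step 1: Based families.** Put $D=D^{k-1}$ and
$$Z=D\times\Delta^I,\qquad Z_0=(\partial D\times\Delta^I)\cup(D\times\Delta^{I'}).$$
Let $\mathrm{pr}\colon Z\to\Delta^I$ be the projection. A *based family* is a pair of stratum-preserving maps $\beta\colon Z\to U$ and $\Theta\colon Z_0\to\Delta^I$ with $\beta|_{Z_0}=\sigma\Theta$.

Write $\Theta_s=(1-s)\Theta+s\,\mathrm{pr}$. A based family determines a strict $k$-problem for $d$ in $U$, defined on $D\times[0,1]$ by
$$a(z,s)=\sigma\Theta_s(z,-)|_{\Delta^{I'}},\qquad b(z,0)=\beta(z,-),\qquad b(z,1)=\sigma,$$
and $b(z,s)=\sigma\Theta_s(z,-)$ for $z\in\partial D$. Homotopic based families give homotopic problems. If $\Theta$ extends to $Z$ with $\beta=\sigma\Theta$, then $\sigma\Theta_s$ solves the problem.

**Step 2: A normal form.** Let $o=(0,0)\in D\times[0,1]$ and $\Gamma=(\partial D\times[0,1])\cup(D\times\{1\})$. We say that $(z,[t,u])\in Z$ lies *over* $(z,t)$.

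We claim that the $m$-th problem is homotopic in $U$ to the problem of a based family $(\beta_m,\mathrm{pr})$ of the following form. There is a compact set $Q_m\subset D\times[0,1]$, disjoint from $\Gamma\cup\{o\}$, such that $\beta_m$ takes values in $V_m$ over $Q_m$ and equals $\sigma\,\mathrm{pr}$ elsewhere. Moreover, $Q_m$ may be taken arbitrarily close to $o$.

Choose a small $\delta<1$ with $\sigma^\delta\in L_I(V_m)$. The map $d$ is a fibration and $L_I(V_m)_\sigma$ is path connected. We may thus assume that $a$ is constant with value $\sigma\langle\delta\rangle$, and that $b$ is a map from $(D,\partial D)$ to the fiber over this point, based at $\sigma^\delta$.

If $k\ge2$, deform $b$ to be constant outside a small disk $D'$ close to $0$ and not containing $0$. Put $Q_m=D'\times[0,\delta]$.

If $k=1$, then $b$ is a point of the fiber, joined to $\sigma^\delta$ by a path in $L_I(V_m)$. Lift the image of this path under $d$ once more, starting at $\sigma^\delta$, as in Lemma 1.1.3. The end point lies in the same component of the fiber as $b$. So we may assume that $b=\sigma^\delta$ on $\{t\le\frac12\}$. Put $Q_m=D\times[\delta/2,\delta]$.

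In both cases, for $s\in[\delta,1]$ define
$$b_s(z)[t,u]=\begin{cases}b(z)[st/\delta,u]&st\le\delta,\\ \sigma[st,u]&st\ge\delta.\end{cases}$$
This gives a homotopy of problems in $U$, and $\beta_m=b_1$ has the required form. Choose the sets $Q_m$ successively, so that they are disjoint and converge to $o$.

**Step 3: One family containing all the problems.** By Tietze's theorem, there is a continuous function $w\colon(D\times[0,1])\setminus\{o\}\to\mathbb R$ with $w=0$ on $\Gamma$ and $w=m$ on $Q_m$. Let $Y=X\cup_\sigma T_I$, and define $\varphi\colon Z\to Y$ by
$$\varphi(z,[t,u])=\begin{cases}\beta_m(z,[t,u])&(z,t)\in Q_m,\\ x&(z,t)=o,\\ \big([t,u],\,w(z,t)\bmod\mathbb Z\big)&\text{otherwise.}\end{cases}$$
The formulas agree over the frontier of each $Q_m$. Continuity over $o$ holds because the $V_m$ shrink to $x$. Also $\varphi=\sigma\,\mathrm{pr}$ on $Z_0$.

Let $M'$ be the double mapping cylinder of $L_I(X)\leftarrow\{\mathrm{id}\}\to S^1$. By excisiveness, (4.1) and the contractibility of $L_I(\Delta^I)$, the map $M'\to L_I(Y)$ is a weak equivalence. So there is a stratum-preserving homotopy
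$$H\colon Z\times[0,1]\to Y,$$
constant on $\partial D\times\Delta^I$, from $\varphi$ to a family that factors through $M'$.

**Step 4: Isolating one sheet.** Let $\theta\colon Y\setminus\{x\}\to S^1$ be zero on $X\setminus\{x\}$ and the second coordinate on $T_I$. The set $O=H^{-1}(Y\setminus\{x\})$ contains all points whose $\Delta^I$-coordinate differs from $v_0$, and it is star-shaped about each of them. Hence $\theta H$ lifts to $\omega\colon O\to\mathbb R$. We normalize the lift so that $\omega=w$ on $D\times(\Delta^I\setminus\{v_0\})\times\{0\}$.

Let $r\colon Y\to X$ be the retraction with $r(v,\vartheta)=\sigma(v)$. Define $H_m\colon Z\times[0,1]\to X$ to be $x$ outside $O$. On $O$, put $\ell=\min(1,|\omega-m|)$ and
$$H_m=\begin{cases}H&\ell=0,\\ \sigma\big((1-\ell)v+\ell\,\kappa\sigma(v)\big)&0<\ell<1,\ \text{where }H=(v,\omega\bmod\mathbb Z),\\ \sigma\kappa rH&\ell=1.\end{cases}$$
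This map preserves strata. To see that it is continuous on $O$, note that $(H,\omega)$ is a lift to the infinite cyclic cover of $Y\setminus\{x\}$. That cover is glued from $\mathbb Z\times(X\setminus\{x\})$ and $(\Delta^I\setminus\{v_0\})\times\mathbb R$, and the formulas define compatible continuous maps on these pieces. Continuity at the other points holds because all three expressions tend to $x$ when $H$ does, uniformly in $\ell$.

The function $\omega$ is bounded on the part of $O$ lying in each of the following sets.

- $H^{-1}(X\setminus U)$ and $D\times\Delta^{I'}\times[0,1]$. These are compact subsets of $O$.
- $\partial D\times\Delta^I\times[0,1]$. Here $\omega=0$.
- $Z\times\{1\}$. Here $\omega$ does not depend on the $\Delta^I$-coordinate, because the family factors through $M'$.

Choose $m$ with $|\omega|\le m-1$ on all these sets. Then $H_m$ takes values in $U$, and it equals $\sigma\kappa rH$ on $(Z_0\times[0,1])\cup(Z\times\{1\})$. Thus $(H_m,\kappa rH)$ is a homotopy of based families. By Step 1, the problem at its end is solvable.

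At its beginning, $H_m$ equals $\beta_m$ over $Q_m$ and $\sigma\Theta$ elsewhere. Here the continuous map $\Theta\colon Z\to\Delta^I$ is $\mathrm{pr}$ over $Q_m$, is $\kappa\beta_j$ over $Q_j$ for $j\ne m$, is $v_0$ over $o$, and is $(1-\ell)\mathrm{pr}+\ell\,\kappa\sigma\,\mathrm{pr}$ elsewhere. It agrees with $\kappa r\varphi$ on $Z_0$. Deform $\Theta$ linearly to $\mathrm{pr}$, keeping $\beta_m$ over $Q_m$. This is a homotopy of based families ending at $(\beta_m,\mathrm{pr})$.

Hence the $m$-th problem is solvable in $U$, a contradiction. ∎

### 4.2 The proof of Main Result A

*Proof.* Corollary 3.4.3 gives (1)⇒(2). Statement (3) is a special case of (2), and Theorem 4.1.1 gives (3)⇒(1).

For (4), let $X'$ be a Hausdorff stratified space with a homotopy link model. Attach one cell, and give $Y'=X'\cup\Delta^{\mathcal J}$ a standard extension. After reparametrizing the cell, the pushout square is compatible with the four neighborhood systems. Apply to it the three constructions
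$$L_I(N(I))\to N(I)_{p_n}\to N(I)_{\ge p_n}.$$
The second and third squares are pushouts, since the quotient map is closed. They are pushouts along inclusions of closed subpolyhedra, so they are homotopy cocartesian. By Recollection 2.1.2(a), the first square is weakly equivalent to the square of homotopy links. By Recollection 2.1.2(b) and the assumption on $X'$, both comparison maps are weak equivalences at the three corners other than $Y'$. Therefore the extension to $Y'$ is a homotopy link model if and only if the attachment is excisive.

Assume (1). This observation and Corollary 3.4.3 prove (4) for finitely many cells. A standard extension restricts to a standard extension on every finite relative subcomplex, so the general case follows by compactness.

Assume (4), and build $T_I$ from $\Delta^I$ one cell at a time. Each of these attachments is excisive by Corollary 3.4.3. The corresponding attachments that build $X\cup_\sigma T_I$ from $X$ are excisive by the observation above. The pasting law gives (3). ∎

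**Remark 4.2.1.** Without metrizability, (2) does not imply (1). Attach a circle $C_m$ to $\Delta^{[0<1]}=[0,1]$ at each point $1/m$, and fix a free ultrafilter on the positive integers. Call a set open if it is open in this cell complex and, should it contain $0$, also contains $C_m$ for a set of $m$ in the ultrafilter.

Every infinite set of integers has an infinite subset outside the ultrafilter. It follows that compact sets still lie in finite subcomplexes. The space is thus in $\mathcal W$ and satisfies (2). However, every neighborhood of $0$ contains infinitely many of the circles, and none of them can be pushed into all neighborhoods of $0$. So the space is not weakly tame.

## A Formal properties of pro-equivalences

*Proof of Lemma 1.2.3.* (a) Up to homotopy, a $k$-problem is a point of $F$ together with a map from $S^{k-1}$ to the homotopy fiber over it. It is solvable exactly when this map extends to $D^k$. A weak equivalence of maps is bijective on $\pi_0F$ and induces weak equivalences of homotopy fibers. It therefore reaches every homotopy class of problems, and it preserves and reflects solvability.

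(b) For $k\ge1$, a solution stays in the path components of its boundary values. A $0$-problem for a map of nonempty path connected spaces is always solvable.

(c) By (a), we may replace $q\colon E\to F$ and $r\colon F\to G$ functorially by fibrations and use strict lifts. Each argument below passes to a larger index twice.

Suppose that $q$ is a pro-equivalence. A problem $(a,b)$ for $rq$ is solved by first lifting $a$ to $F$, extending $qb$, and then lifting to $E$, extending $b$.

Suppose that $rq$ is a pro-equivalence, and let $(a,b)$ be a $k$-problem for $q$. Solve $(ra,b)$ by a map $\tilde b$. The maps $a$ and $q\tilde b$ agree on $S^{k-1}$ and have the same composite with $r$. They define a $(k+1)$-problem for $r$ on $D^k\times[0,1]$. Its solution is a homotopy from $a$ to $q\tilde b$ relative to $S^{k-1}$.

(d) Applying Definition 1.2.2 once for each skeleton shows that a pro-equivalence also solves extension problems for lifts on finite polyhedral pairs. The smaller index depends only on the larger one and on the dimension.

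Cover each double mapping cylinder by the two open sets where the cylinder coordinate is less than $1$, respectively greater than $0$. These sets and their intersection are naturally homotopy equivalent to the three spaces of the span. By (a), the map is a pro-equivalence on each of them.

Given a strict $k$-problem, triangulate $D^k$ as a union of subcomplexes $K^0$ and $K^1$ that map to the first and second open set, respectively. The map of cylinders preserves the cylinder coordinate, so the boundary lift respects this decomposition. Extend the lift over $K^0\cap K^1$ within the intersection. Then extend it over $K^0$ and $K^1$ within the two open sets. The indices required depend only on $U$ and $k$. ∎
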